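# The Rest-Frame Quark Spin of the Proton for an Arbitrary Wave Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Melosh-Wigner rotation links the rest-frame quark spin to the helicity and the transversity through the approximate relation $\Delta q_{QM}+\Delta q=2\delta q$. This relation presupposes that the quark spin is uncorrelated with the direction of the quark motion. We derive exact relations, valid in light-cone constituent models with any partial waves and any number of constituents. The tensor charge is a weighted integral of the transverse-momentum-dependent helicity distribution alone. The rest-frame spin is an integral of the helicity and transversity distributions with elementary weights, and its $x$ dependence is fixed by transversity and pretzelosity. The transverse momentum is indispensable, since two states can share $q(x)$, $\Delta q(x)$ and $\delta q(x)$ and differ in $\Delta q_{QM}$. For the case in which only the charges are known, we give the optimal bounds on $\Delta q_{QM}$.

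## 1. The quark spin in the proton rest frame

Deep inelastic scattering measures the quark helicity $\Delta q$, whereas the quark model deals with the ordinary spin $\Delta q_{QM}$ in the proton rest frame. The two differ by the Melosh-Wigner rotation [1]. A small helicity sum therefore need not contradict the quark model sum rule $\sum_q\Delta q_{QM}=1$ [2,3], as reviewed by Ma [4]. To test this explanation one has to measure $\Delta q_{QM}$. For that purpose Ma, Schmidt and Soffer [5], building on Ref. [6], proposed the approximate relation

$$\Delta q_{QM}(x)+\Delta q(x)=2\delta q(x),\tag{1.1}$$

where $\delta q(x)$ is the transversity.

Similar relations were later found for the orbital angular momentum and for transverse-momentum-dependent distributions (TMDs) [7,8]. Lorcé and Pasquini [9] traced the TMD relations to a rest-frame correlation between quark spin and proton spin that is proportional to the unit matrix. This holds for S waves, but not for a general state of spin 1/2. General three-body states were treated by Alessandro et al. [10], who expressed the TMDs through the wave function and examined the known relations as approximations. Cosyn and Weiss [11] computed the spin sums of the deuteron from its S and D waves. In the covariant parton model, transversity follows from helicity when there is one polarized amplitude [12], but a mixed spin state has two [13].

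It will be shown here that no assumption about the partial waves or the Fock content is needed. The main results are the sum rules (3.3) and (3.6), which give $\delta q$ and $\Delta q_{QM}$ exactly without reference to the wave function. They are completed by the $x$-dependent inversion (3.10), by the optimal bounds (4.5), and by a proof that no formula in the collinear distributions can repair Eq. (1.1). To our knowledge these results are new. They concern the constituent picture defined in the next section and are not theorems of full QCD.

## 2. The Melosh-Wigner rotation with all partial waves

Let the proton, of mass $M$, be a superposition of Fock components with any number of constituents. In each component the intrinsic momenta are defined by

$$k_i^+=E_i+k_{i3}=x_i{\cal M},\qquad {\cal M}^2=\sum_i\frac{m_i^2+{\bf k}_{i\perp}^2}{x_i},$$

so that $\sum_i{\bf k}_i=0$ and ${\cal M}=\sum_iE_i$. We make three assumptions, which are those of the Bakamjian-Thomas construction as used in light-cone quark models [14].

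1. Written in ordinary spins and normalized in the three-momenta ${\bf k}_i$, the wave function has angular momentum 1/2 and definite parity.
2. The light-cone wave function follows from it by the Melosh-Wigner rotations, with the Jacobian of $k_{i3}\to x_i$ included.
3. The quark distributions are number densities of the constituents, and the flavor $q$ has a mass $m>0$.

Antiquarks count as separate flavors. We write $k=|{\bf k}|$ and $E=\sqrt{m^2+k^2}$.

Consider the spin density matrix of flavor $q$ at fixed ${\bf k}$ and ${\cal M}$, in a proton with polarization ${\bf S}$. It is at most linear in ${\bf S}$, and ${\cal M}$ is a rotational scalar. Parity excludes $\boldsymbol\sigma\cdot\hat{\bf k}$, ${\bf S}\cdot\hat{\bf k}$ and $\hat{\bf k}\cdot(\boldsymbol\sigma\times{\bf S})$. The matrix therefore has the form familiar from nuclear physics [10],

$$\rho=\tfrac12\,(n+\boldsymbol\sigma\cdot\boldsymbol\xi),\qquad
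\boldsymbol\xi=t_T\,{\bf S}+(t_L-t_T)\,\hat{\bf k}\,(\hat{\bf k}\cdot{\bf S}),\tag{2.1}$$

where $n$, $t_L$ and $t_T$ depend only on $k$ and ${\cal M}$. We take these densities, once integrated over ${\cal M}$, to be bounded and continuous and to fall faster than any power of $k$. The symmetry assumed in Refs. [5,9] corresponds to $t_L=t_T$.

If $b_\sigma$ removes a quark of spin $\sigma$ from a proton of spin $\Lambda$, then $\langle\Lambda'|b^\dagger_{\sigma'}b_\sigma|\Lambda\rangle$ is a Gram matrix. With spins quantized along $\hat{\bf k}$, its diagonal elements are $(n\pm t_L)/2$. Its only off-diagonal element, $t_T$, connects $(++)$ with $(--)$. As in Soffer's argument [15], positivity gives

$$w_A=\frac{n+t_L+2t_T}{4}\ge0,\qquad w_B=\frac{n+t_L-2t_T}{4}\ge0,\qquad w_C=\frac{n-t_L}{2}\ge0 .\tag{2.2}$$

For any function $F$ of ${\bf k}$ and ${\cal M}$ we write

$$\langle F\rangle=\int d{\cal M}\,d^3k\,F,\qquad
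[F](x,{\bf k}_\perp)=\int d{\cal M}\,dk_3\;\delta\Big(x-\frac{k^+}{\cal M}\Big)F .$$

The mean number of quarks is $N_q=\langle n\rangle$. The rest-frame spin distribution and its integral are

$$\Delta q_{QM}(x)=\int d^2k_\perp\Big[t_T+(t_L-t_T)\frac{k_3^2}{k^2}\Big],\qquad
\Delta q_{QM}=\tfrac13\langle t_L+2t_T\rangle .\tag{2.3}$$

The rotation is most easily carried out with the polarization four-vector, whose components are $s^0={\bf k}\cdot\boldsymbol\xi/m$ and ${\bf s}=\boldsymbol\xi+{\bf k}\,s^0/(E+m)$. Bringing the quark to rest by a light-cone boost gives the light-cone polarization

$$\xi'_3=\frac{m\,s^+}{k^+},\qquad \boldsymbol\xi'_\perp={\bf s}_\perp-\frac{s^+}{k^+}\,{\bf k}_\perp .\tag{2.4}$$

For $\boldsymbol\xi=\hat{\bf z}$ one finds $\xi'_3=1-{\bf k}_\perp^2/(k^+(E+m))$, which is the usual Melosh-Wigner factor [2,4].

We now introduce

$$X=\frac{m\,t_L-E\,t_T}{k^2},\qquad Y=t_T+EX .$$

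The vector $\boldsymbol\xi$ of Eq. (2.1) then corresponds to

$${\bf s}=t_T{\bf S}+\frac{Y}{m^2}({\bf k}\cdot{\bf S})\,{\bf k},\qquad
s^0=\Big(\frac{EY}{m^2}-X\Big){\bf k}\cdot{\bf S},$$

a two-amplitude structure like that of Ref. [13]. Inserting it in Eq. (2.4), we obtain the helicity $g$ for ${\bf S}=\hat{\bf z}$, and the transverse polarization $h^{ij}$ along $i$ for ${\bf S}$ along $j$:

$$g=\Big(\frac m{k^+}+\frac{k_3}m\Big)Y-mX,\qquad
h^{ij}=t_T\,\delta^{ij}+\frac{k_ik_j}{k^+}X\qquad(i,j=1,2).\tag{2.5}$$

With $h=(h^{11}+h^{22})/2$, the helicity, transversity and pretzelosity TMDs in the standard notation [9] are

$$g_1=[g],\qquad h_1=[h],\qquad h_{1T}^\perp=M^2[X/k^+],\qquad
h_{1T}\equiv h_1-\frac{{\bf k}_\perp^2}{2M^2}h_{1T}^\perp=[t_T].\tag{2.6}$$

The integrals of $g_1$ and $h_1$ over ${\bf k}_\perp$ are $\Delta q(x)$ and $\delta q(x)$.

## 3. Exact relations for the tensor charge and the quark spin

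The method is to hold one Cartesian component of ${\bf k}_\perp$ fixed and to average over rotations about that axis. Put

$$p=k_2,\qquad \mu=\sqrt{m^2+p^2},\qquad \omega=\mu/m ,$$

and $(k_3,k_1)=\sqrt{E^2-\mu^2}\,(\cos\psi,\sin\psi)$. Then $dk_1dk_3=E\,dE\,d\psi$, and $t_T$, $X$ and $Y$ do not depend on $\psi$. Denoting the average over $\psi$ by a bar, we have

$$\overline{k_3}=0,\qquad \overline{1/k^+}=1/\mu,\qquad \overline{k_1^2/k^+}=E-\mu .$$

The last average follows from $k_1^2/k^+=E-k_3-\mu^2/k^+$. Equation (2.5) gives

$$\omega\,\bar g=t_T+(E-\mu)X=\bar h^{11},\qquad \bar h^{22}=t_T+\frac{p^2}{\mu}X .\tag{3.1}$$

The two unknown functions thus enter $\bar g$ and $\bar h^{11}$ in the same combination. At every $k_2$,

$$\int dx\,dk_1\Big(h_1+\frac{k_1^2-k_2^2}{2M^2}\,h_{1T}^\perp\Big)=\omega\int dx\,dk_1\,g_1 .\tag{3.2}$$

Integration over $k_2$ removes the pretzelosity by azimuthal symmetry and leaves the first sum rule,

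$$\boxed{\;\delta q=\int dx\,d^2k_\perp\,\sqrt{1+k_2^2/m^2}\;\,g_1(x,{\bf k}_\perp).\;}\tag{3.3}$$

The chiral-odd tensor charge is determined by a chiral-even distribution, whatever the wave function.

We turn to the rest-frame spin. Define

$$K=2(\omega-1)-\ln\frac{1+\omega}2 .$$

We claim that at each $k$ and ${\cal M}$

$$\frac1k\int_0^k dp\,\Big\{(2\omega^2+2\omega-1)\,\bar g+4K\,(\bar h-\omega\bar g)\Big\}=t_L+2t_T .\tag{3.4}$$

To prove this, set $m=1$, so that $\omega=\mu$, and let a prime denote $d/dp$ at fixed $E$. From Eq. (3.1) and $\mu'=p/\mu$ one finds

$$\frac{2\mu^2+2\mu-1}{\mu}=\big(p(\mu+2)\big)',\qquad
\bar h-\omega\bar g=-\frac X2\big(p(E-\mu)\big)',\qquad
pK'=\big(p(\mu-1)\big)' .\tag{3.5}$$

Note that $\mu=E$ at $p=k$. One integration by parts turns the integral of the first term in braces into

$$k(E+2)\,t_T+X\int_0^k dp\,\frac{p^2(\mu+2)}{\mu}.$$

Two integrations by parts, both without boundary terms, turn the integral of the second into

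$$2X\int_0^kdp\;pK'\,(E-\mu)=2X\int_0^kdp\,\frac{p^2(\mu-1)}{\mu}.$$

The sum is $k(E+2)t_T+k^3X=k(t_L+2t_T)$, which proves Eq. (3.4).

On a sphere of radius $k$ the component $p$ is uniformly distributed, so the left side of Eq. (3.4) is an average over all directions of ${\bf k}$. We integrate over ${\bf k}$ and ${\cal M}$, write $2\omega^2+2\omega-1=2(\omega-1)^2+6\omega-3$, and use Eqs. (2.3) and (3.3). This yields the second sum rule,

$$\boxed{\;\Delta q_{QM}+\Delta q=2\delta q+\frac23\int dx\,d^2k_\perp\Big\{(\omega-1)^2g_1+2K\,(h_1-\omega g_1)\Big\}.\;}\tag{3.6}$$

This is the exact form of the first moment of Eq. (1.1). It involves the same two distributions, now resolved in transverse momentum, and its only parameter is $m$. Both sum rules were proved at each $k$ separately, and $|g|,|h|\le n$. They therefore remain valid for power-law wave functions, provided that $\langle nk^2\rangle$ is finite.

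The same data determine the whole rest-frame spin density. Let

$$G(p)=\int dx\,dk_1\,g_1,\qquad H(p)=\int dx\,dk_1\,h_1,$$

and write $F^{(j)}(E)=\int d{\cal M}\,{\cal M}^{-j}F$. Define $\Phi=2\pi\int_\mu^\infty dE\,E(E-\mu)X^{(0)}$. Equations (3.1) and (3.5) give

$$\omega G=\Phi+2\pi\int_\mu^\infty dE\,E\,t_T^{(0)},\qquad H-\omega G=-\frac12\frac{d(p\Phi)}{dp}.$$

These are solved by

$$\Phi=\frac2p\int_p^\infty dp'\,(H-\omega G),\qquad
X^{(0)}(\mu)=\frac1{2\pi\mu}\frac{d^2\Phi}{d\mu^2},\qquad
t_T^{(0)}(\mu)=\frac1{2\pi\mu}\frac{d(\Phi-\omega G)}{d\mu},\tag{3.7}$$

and $t_L$ follows from $mt_L=k^2X+Et_T$.

Conversely, take any smooth, even, rapidly falling $G$ and $H$ that obey Eq. (3.3). Then $\Phi$ is smooth and even in $p$, hence smooth in $\mu$, and Eq. (3.7) defines densities that reproduce $G$ and $H$. After multiplication by a small constant they satisfy Eq. (2.2) with a normalized $n$, and the model of Section 4 realizes them. Hence Eq. (3.3) is the only linear identity between the $x$-integrated $g_1$ and $h_1$ that holds for all states.

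The $x$ dependence can be recovered from transversity and pretzelosity. Laplace's integral for the Legendre polynomials reads $\overline{(k^+)^j}=\mu^jP_j(E/\mu)$, with $P_{-1}=1$. For $j=0,1,2,\dots$, Eq. (2.6) then gives

$$\begin{aligned}
T_j(\mu)&\equiv\mu^{-j}\int dx\,dk_1\,x^j\,h_{1T}=2\pi\int_\mu^\infty dE\,E\,P_j(E/\mu)\,t_T^{(j)}(E),\\
Z_j(\mu)&\equiv\frac{\mu^{1-j}}{M^2}\int dx\,dk_1\,x^j\,h_{1T}^\perp=2\pi\int_\mu^\infty dE\,E\,P_{j-1}(E/\mu)\,X^{(j)}(E).
\end{aligned}\tag{3.8}$$

Transforms of this type have a classical inversion [16], which we use in the form

$$\int_a^b d\mu\,P_j(a/\mu)\,P_j(b/\mu)=b-a .\tag{3.9}$$

To check it, write $P_j(z)=\sum_rc_rz^r$, where $r$ has the parity of $j$. The integral equals $\sum_rc_rd_r\,(a^rb^{1-r}-b^ra^{1-r})$, with $d_r=\sum_sc_s/(1-r-s)$. For $r\ge2$, orthogonality gives $d_r=-\int_0^1z^{r-2}P_j(z)\,dz=0$. The remaining term is a multiple of $b-a$, and the limit $b\to a$ shows that the multiple is 1.

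Applying Eq. (3.9) to Eq. (3.8) and differentiating twice, we obtain

$$\begin{aligned}
t_T^{(j)}(E)&=\frac1{2\pi E}\frac{d^2}{dE^2}\int_E^\infty d\mu\,P_j(E/\mu)\,T_j(\mu),\\
X^{(j)}(E)&=\frac1{2\pi E}\frac{d^2}{dE^2}\int_E^\infty d\mu\,P_{j-1}(E/\mu)\,Z_j(\mu).
\end{aligned}\tag{3.10}$$

These functions give every moment of the rest-frame spin distribution,

$$\int_0^1dx\,x^j\Delta q_{QM}(x)=\int d^3k\,(k^+)^j\Big\{t_T^{(j)}+\big(t_L^{(j)}-t_T^{(j)}\big)\frac{k_3^2}{k^2}\Big\}.$$

A distribution on $0<x<1$ is determined by its moments. Thus $h_1$ and $h_{1T}^\perp$ fix $\Delta q_{QM}(x)$ with no knowledge of the spectator masses.

## 4. A quark-diquark model with S and D waves

We next ask how much can be learned without the transverse momentum. Consider one quark and a scalar or axial-vector diquark. Let $\chi$ be the proton spinor and ${\bf e}$ the diquark polarization vector. Three spin wave functions of spin 1/2 and positive parity are

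$$\Psi_A=\chi,\qquad
\Psi_B=(\hat{\bf k}\cdot{\bf e}^*)(\boldsymbol\sigma\cdot\hat{\bf k})\chi,\qquad
\Psi_C=\frac1{\sqrt2}\big\{(\boldsymbol\sigma\cdot{\bf e}^*)\chi-\Psi_B\big\}.\tag{4.1}$$

Summing over ${\bf e}$, one finds $(n,t_L,t_T)=(1,1,1)$, $(1,1,-1)$ and $(1,-1,0)$ respectively. The three cases involve orthogonal diquark states at each ${\bf k}$, so their densities add.

With radial functions $\sqrt{w_A}$, $\sqrt{w_B}$ and $\sqrt{w_C}$, and with a continuous diquark mass where needed, the model realizes every density with $N_q=1$ allowed by Eq. (2.2). The S-wave vector diquark of the SU(6) model [3] is the special combination $(\Psi_B+\sqrt2\,\Psi_C)/\sqrt3$. Any other combination of $\Psi_B$ and $\Psi_C$ contains a D wave.

For a general state, put $k=m\sinh\eta$ and average $\bar g$ and $\bar h^{22}$ of Eq. (3.1) over $p$. The result is

$$\Delta q=\langle\alpha\,t_L+\beta\,t_T\rangle,\qquad 2\delta q=\langle\beta\,t_L+(1+\alpha)\,t_T\rangle,\tag{4.2}$$

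where

$$\alpha=\frac{\eta\cosh\eta-\sinh\eta}{\sinh^3\eta},\qquad
\beta=\frac{\sinh\eta\cosh\eta-\eta}{\sinh^3\eta}=\frac{1-\alpha}{\cosh\eta}.$$

The pair $(\alpha,\beta)$ tends to $(1/3,2/3)$ as $\eta\to0$ and to $(0,0)$ as $\eta\to\infty$. For all $\eta$,

$$\alpha\ge0,\qquad \alpha+\beta\le1,\qquad \beta\ge2\alpha,\qquad \beta-\alpha\le\tfrac13 .\tag{4.3}$$

The first two inequalities are immediate. The third follows from

$$(\beta-2\alpha)\sinh^3\eta=\sum_{l\ge1}(4^l-4l)\frac{\eta^{2l+1}}{(2l+1)!}.$$

For the fourth, $\beta-\alpha=(\sinh\eta-\eta)/(\sinh\eta\,(\cosh\eta-1))$, so we need $\sinh\eta\cosh\eta-4\sinh\eta+3\eta\ge0$. This function vanishes at zero and has the derivative $2(\cosh\eta-1)^2$.

The correction term in Eq. (3.6) can now be written as

$$\Delta q_{QM}+\Delta q-2\delta q=\big\langle(\tfrac13+\alpha-\beta)(t_L-t_T)\big\rangle .\tag{4.4}$$

For slow quarks the first factor is $k^2/(15m^2)$ to leading order, so the first moment of Eq. (1.1) is a good approximation even with D waves. For fast quarks it can fail badly. In the state $\Psi_B$ with $\eta\to\infty$ it gives $\Delta q_{QM}=-1$, while the true value is $-1/3$.

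The charges nevertheless restrict $\Delta q_{QM}$ in every state:

$$\max\{0,\;\Delta q,\;2\delta q-\Delta q,\;2\delta q-2\Delta q\}\;\le\;\frac{N_q+3\Delta q_{QM}}4\;\le\;\frac{N_q+2\delta q-|\Delta q|}2 .\tag{4.5}$$

These are six linear inequalities. By Eq. (2.2) it suffices to verify them for the three cases at fixed $\eta$ and $N_q=1$:

| | $\Delta q$ | $2\delta q$ | $\Delta q_{QM}$ |
|---|---|---|---|
| $A$ | $\alpha+\beta$ | $1+\alpha+\beta$ | $1$ |
| $B$ | $\alpha-\beta$ | $\beta-\alpha-1$ | $-1/3$ |
| $C$ | $-\alpha$ | $-\beta$ | $-1/3$ |

Each row satisfies Eq. (4.5) because of Eq. (4.3).

For $N_q=1$ the inequalities describe the polyhedron whose vertices $(\Delta q,\delta q,\Delta q_{QM})$ are

$$(1,1,1),\quad(0,\tfrac12,1),\quad(-\tfrac13,-\tfrac13,-\tfrac13),\quad(0,-\tfrac12,-\tfrac13),\quad(0,0,-\tfrac13).\tag{4.6}$$

These are the limits of the rows for $\eta\to0$ and $\eta\to\infty$. The values reached by the model form a convex set, so they include every interior point. Equation (4.5) therefore cannot be improved unless the spectators are restricted, for example by isospin. Eliminating $\Delta q_{QM}$ gives the integrated Soffer inequality together with

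$$3\Delta q-N_q\le2\delta q\le N_q+5\Delta q .$$

We now show that even the complete collinear distributions do not fix $\Delta q_{QM}$. Set $m=1$ and consider the profile

$$E\,t_T=f(E),\qquad EX=df/dE,$$

where $f$ is smooth and has compact support in $E>1$. Write $k^+=e^y$ and $E_0=\cosh y$. Then ${\bf k}_\perp^2=2k^+(E-E_0)$, and the measure is $2\pi E\,dE\,dk^+$ with $E\ge E_0$. Equation (2.5) becomes

$$Eh=\frac{d}{dE}\big((E-E_0)f\big),\qquad Eg=(2E_0-E)\frac{d(Ef)}{dE}-\frac{df}{dE}.$$

The transversity of this profile vanishes at every $k^+$. Its helicity per unit $y$ is

$$\gamma(y)=2\pi e^y\Big\{\int_{E_0}^\infty Ef\,dE-(E_0^2-1)f(E_0)\Big\}.$$

Exchanging the order of integration gives $\int\gamma\,dy=0$. The first moment $R$ of $\gamma$ and the rest-frame spin $\Sigma$ of the profile are

$$R=\int y\,\gamma\,dy=-4\pi\int(Ek-\eta)f\,dE,\qquad
\Sigma=-\frac{8\pi}3\int k(E-1)f\,dE .$$

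The ratio $(Ek-\eta)/(k(E-1))$ tends to $4/3$ at $k=0$ and to 1 at infinity, so the two kernels are linearly independent. We can thus choose $f_1$ with $(\Sigma,R)=(1,0)$ and $f_2$ with $(\Sigma,R)=(0,-1)$. The functions $\Gamma_i(y)=\int_{-\infty}^y\gamma_i$ have compact support, and $\int\Gamma_2\,dy=1$.

Now distribute the two profiles in $u=\ln({\cal M}_*/{\cal M})$, the first with weight $\Gamma_2(u)\,du$ and the second with weight $-\Gamma_1(u)\,du$. The constant ${\cal M}_*$ is taken large enough that the support lies in the physical region. Since $\ln x=y+u-\ln{\cal M}_*$, the total helicity distribution in $\ln x$ is a translate of

$$\gamma_1*\Gamma_2-\gamma_2*\Gamma_1=\Gamma_1'*\Gamma_2-\Gamma_2'*\Gamma_1=0 .$$

The total transversity distribution also vanishes, while the total rest-frame spin is 1.

Choose a smooth normalized $n$ that is positive on the support, and multiply these spin densities by $\pm\lambda$. For small $\lambda$ both signs satisfy Eq. (2.2), so the model realizes both. The two states have the same $q(x)$ and have $\Delta q(x)=\delta q(x)=0$ for all $x$, yet $\Delta q_{QM}=\pm\lambda$. No exact formula, linear or not, can therefore express $\Delta q_{QM}$ through these three distributions.

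## 5. How can the relations be tested?

The mass $m$ need not be assumed. For ${\bf S}=\hat{\bf z}$, Eq. (2.4) gives $\boldsymbol\xi'_\perp=-{\bf k}_\perp(Y/k^+-X)$. The corresponding TMD is $h_{1L}^\perp=-M[Y/k^+-X]$, so that $g_1+(m/M)h_{1L}^\perp=[k_3Y]/m$. Since $k_3Y$ is odd in $k_3$,

$$\int dx\,g_1(x,{\bf k}_\perp)=-\frac mM\int dx\,h_{1L}^\perp(x,{\bf k}_\perp)\tag{5.1}$$

at every ${\bf k}_\perp$. One value of ${\bf k}_\perp$ measures $m$, and Eqs. (3.2), (3.3) and (5.1) then test the picture with no free parameter. If they hold, Eq. (3.6) summed over quarks and antiquarks decides whether $\sum_q\Delta q_{QM}=1$. The helicity TMDs needed for this are now being extracted from data [17] and computed on the lattice [18].

A simpler test follows from Eq. (3.3). Suppose that $\int dx\,g_1$ keeps one sign as a function of ${\bf k}_\perp$, and let $\kappa^2$ be the mean of ${\bf k}_\perp^2$ with this weight. From $\omega\ge1$ and the concavity of the square root,

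$$1\le\frac{\delta q}{\Delta q}\le\sqrt{1+\frac{\kappa^2}{2m^2}} .\tag{5.2}$$

The ordering $|\delta q|\ge|\Delta q|$ of the charges, found for S waves in Ref. [5], thus survives all higher partial waves unless the helicity distribution has a node in transverse momentum. By linearity the same holds for combinations of flavors of equal mass. For a positive isovector valence distribution it gives

$$g_T\ge g_A-2(\Delta\bar u-\Delta\bar d).$$

A recent lattice calculation [19] finds $g_A=1.263(34)(26)$ and $g_T=0.951(21)(5)$ at 2 GeV. A model without a node and without polarized antiquarks must then refer to a scale at which $g_T$ is larger by a factor of at least about 1.3. Matching directly at 2 GeV would instead require $\Delta\bar u-\Delta\bar d\gtrsim0.16$.

In Ref. [4] a sea contribution was inferred from the SU(6) limit $|\Delta d_v|\le1/3$. That argument can now be freed from SU(6) and made quantitative. The vertices (4.6) give $2\delta d-5\Delta d\le N_d$ and $-2\delta\bar d-5\Delta\bar d\le\frac73N_{\bar d}$. With $N_d=1+N_{\bar d}$, $g_A^d=\Delta d+\Delta\bar d$ and $g_T^d=\delta d-\delta\bar d$, we obtain

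$$N_{\bar d}\ge\tfrac3{10}\,\big(2g_T^d-5g_A^d-1\big).\tag{5.3}$$

The central values of Ref. [19] correspond to $g_A^d\simeq-0.40$ and $g_T^d\simeq-0.20$. If these are identified with the constituent charges, then $N_{\bar d}\gtrsim0.18$, and no admixture of P or D waves can take the place of the antiquarks.

These numbers are only indicative. Like Eq. (1.1), our relations refer to the low scale at which a constituent description applies, and QCD evolution does not preserve them. Measured TMDs also have perturbative tails, which must be removed by matching to that scale before the weighted integrals are formed. We have not addressed this matching. Once it is specified, a violation of Eq. (3.3) cannot be blamed on the choice of wave function, and would show that one of the three assumptions of Section 2 fails.
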